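\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathfrak R}
\newcommand{\Hi}{\mathfrak H}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Tensor product of highest and lowest weight representations]{Tensor product of a highest weight and a lowest weight representation of a Kac--Moody group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\g$ be an infinite-dimensional symmetrizable Kac--Moody algebra with finite connected Dynkin diagram, Cartan subalgebra $\h$ and Chevalley generators $e_i,f_i$. For a real dominant integral weight $\lambda$ we put $\lambda_i=\lambda(\alpha_i^\vee)$ and denote by $L(\lambda)$ the simple module with highest weight vector $v_\lambda$. This module is unitarizable, and its complex conjugate $\overline{L(\lambda)}$ is the simple module with lowest weight $-\lambda$. Set
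$$\R(\lambda,\mu):=L(\lambda)\otimes\overline{L(\mu)}$$
and let $\Hi(\lambda,\mu)$ be the Hilbert completion of $\R(\lambda,\mu)$.

Let $K_0$ be the group generated by the copies of $SU(2)$ attached to the simple roots, and let $K$ be generated by $K_0$ and $\exp(\sqrt{-1}\,\h_{\mathbb R})$. This is the unitary form of the Kac--Moody group, \cite{KP}. It acts on $\Hi(\lambda,\mu)$ by unitary operators. For untwisted affine $\g$ the group $K_0$ is a central extension of the polynomial loop group of a compact group, $K$ contains in addition the rotations of the circle, and $\Hi(\lambda,\mu)$ is the tensor product of a positive energy and a negative energy representation.

For $\mathfrak{sl}(\infty)$ there are two model results. Serganova, \cite{S}, proved that the non-zero submodules in the tensor product of the Fock module and its dual form a chain. On the other hand, Hilbert tensor products of irreducible holomorphic and antiholomorphic representations of infinite-dimensional classical groups are irreducible. This is a basic principle of Olshanski's theory, \cite{O}. We study both questions for Kac--Moody algebras of finite rank. It turns out that the irreducibility principle holds in every indefinite type and fails in every affine type.

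\begin{theorem}\label{main}
\begin{enumerate}
\item Let $\g$ be indefinite. Then every $\Hi(\lambda,\mu)$ is an irreducible representation of $K_0$, and its equivalence class determines all the numbers $\lambda_i,\mu_i$.
\item Let $\g$ be affine, twisted or not. There is $k_0$ such that $\Hi(\lambda,\mu)$ is a reducible representation of $K$ whenever the levels $k,l$ of $\lambda,\mu$ are at least $k_0$.
\item Let $\g$ be the untwisted affinization of a simple Lie algebra $\dot\g$ with dual Coxeter number $h^\vee$, and let $\nu$ be a minuscule weight of $\dot\g$. Then $\Hi(\lambda,\mu)$ is a reducible representation of $K$ whenever $k,l\geq1$ and
\begin{equation}\label{threshold}
(\nu,\nu+2\dot\rho)\Big(\frac1{k+h^\vee}+\frac1{l+h^\vee}\Big)<1.
\end{equation}
\item Assume in (2) or (3) that $\g$ is untwisted, $\lambda=k\Lambda_0$ and $\mu=l\Lambda_0$. Then $\Hi(\lambda,\mu)$ has no irreducible $K_0$-subrepresentations.
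\end{enumerate}
\end{theorem}

For the natural representation of $\mathfrak{sl}(n)$ we have $(\nu,\nu+2\dot\rho)=(n^2-1)/n$. Hence for loops in $SU(n)$ the tensor product is reducible if $k,l\geq n$. For loops in $SU(2)$ it is reducible at all positive levels except possibly $k=l=1$. Affine algebras at the remaining small levels are not covered by our method. In particular, we do not know the answer for $k=l=1$.

The proof of (1) uses weak limits of group elements, in the spirit of \cite{O}. For (2) and (3) we contract two vertex operators of Tsuchiya and Kanie, \cite{TK}, one on each tensor factor, placed at the same point of the circle. The resulting formal operator commutes with the loop algebra. We show that its Fourier coefficients are closable operators between Hilbert spaces when the levels are large. Inequality \eqref{threshold} says that the conformal weights of the two vertex operators add up to less than $1/2$. The same bound governs the appearance of the complementary series in the tensor product of a highest and a lowest weight representation of the universal cover of $SL(2,\mathbb R)$. For discrete components of this kind and their construction by restriction to the boundary see \cite{P}, \cite{NO}. We have not found an earlier result on irreducibility of $\Hi(\lambda,\mu)$ for affine or indefinite $\g$.

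In the last section we turn to the module $\R=\R(\lambda,\mu)$ itself. It was considered for affine algebras in \cite{CP}, its quantum version underlies Lusztig's modified quantum group, \cite{L}, and filtrations of it are constructed in \cite{LZ}. Let $\sigma$ be a Coxeter element of the Weyl group $W$, and let $v_{w\lambda}\in L(\lambda)$ denote a unit vector of weight $w\lambda$.

\begin{theorem}\label{sub}
Let $\R^p$ be the submodule generated by $v_{\sigma^p\lambda}\otimes\bar v_\mu$. Then $\R=\R^0\supseteq\R^1\supseteq\cdots$, and each non-zero submodule of $\R$ contains some $\R^p$. In particular, any two non-zero submodules have non-zero intersection.
\end{theorem}

Unlike the theorem of \cite{S}, this does not list all submodules. It does show that $\R$ is always indecomposable, so the decompositions in Theorem \ref{main} exist only after completion.

\section{Integrable modules and the group $K$}
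\subsection{Hermitian forms}
We follow the notation of \cite{K}. Let $\g'=[\g,\g]$, let $\h'$ be the span of the coroots, $\n$ the sum of the positive root spaces and $Q_+$ the monoid generated by the simple roots. Let $x\mapsto x^*$ be the antilinear anti-involution which fixes $\h_{\mathbb R}$ and sends $e_i$ to $f_i$. Sesquilinear forms are linear in the first argument. A form is called invariant under $x$ if $\langle xa,b\rangle=\langle a,x^*b\rangle$.

By Theorem 11.7 in \cite{K} the form $(x,y^*)$ is positive definite on every root space, and $L(\lambda)$ has a positive definite invariant form. The action on a conjugate module is $x\bar b=-\overline{x^*b}$. Let $\{e_{\alpha,s}\}$ be an orthonormal basis of $\g_\alpha$. The formula for the Casimir operator gives, for $a\in L(\lambda)_\eta$,
\begin{equation}\label{casimir}
2\sum_{\alpha>0}\sum_s\|e_{\alpha,s}a\|^2=\big((\lambda+\rho,\lambda+\rho)-(\eta+\rho,\eta+\rho)\big)\|a\|^2.
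\end{equation}

For a positive real root $\beta$ choose $e_\beta\in\g_\beta$ and $f_\beta=e_\beta^*$ with $[e_\beta,f_\beta]=\beta^\vee$. Since $K_0$ contains lifts of all elements of $W$, it contains
$$g_\beta(\theta):=\exp\theta(e_\beta-f_\beta),\qquad\theta\in\mathbb R.$$
Every copy of $SU(2)$ generating $K_0$ acts locally finitely on an integrable module. Hence a subspace is $\g'$-stable if and only if it is $K_0$-stable. Likewise, $\g'$-invariant forms and maps between integrable modules are $K_0$-invariant.

\subsection{Generators and relations}
Put $v:=v_\lambda\otimes\bar v_\mu$. The following lemma is well known, compare Chapter 23 in \cite{L}.

\begin{lemma}\label{present}
The module $\R(\lambda,\mu)$ is generated by the vector $v$ of weight $\lambda-\mu$ with defining relations $f_i^{\lambda_i+1}v=e_i^{\mu_i+1}v=0$. In particular, it is spanned by $K_0v$.
\end{lemma}
\begin{proof}
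For Verma modules the tensor identity gives
$$M(\lambda)\otimes\overline{M(\mu)}\simeq U(\g)\otimes_{U(\h)}\mathbb C_{\lambda-\mu}.$$
By Corollary 10.4 in \cite{K} the kernel of the projection onto $\R(\lambda,\mu)$ is the sum of the submodules $M(s_i\cdot\lambda)\otimes\overline{M(\mu)}$ and $M(\lambda)\otimes\overline{M(s_i\cdot\mu)}$. By the same identity they are generated by $f_i^{\lambda_i+1}v$ and $e_i^{\mu_i+1}v$ respectively.
\end{proof}

\section{Vertex operators and intertwiners}
\subsection{Loop modules}
In this section $\g$ is affine. We use the realization
$$\g=\bigoplus_{n\in\mathbb Z}\dot\g_{\bar n}t^n\oplus\mathbb Cc\oplus\mathbb Cd$$
from Theorems 7.4 and 8.3 in \cite{K}. Here $\dot\g=\bigoplus\dot\g_{\bar n}$ is a simple finite-dimensional Lie algebra graded by a diagram automorphism of order $r$, the variable $t$ has weight $\delta$, and $(xt^n)^*=x^*t^{-n}$. The invariant form is normalized so that $(\lambda+\rho,\delta)=k+h^\vee$ for $\lambda$ of level $k$.

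Fix a non-trivial simple finite-dimensional $\dot\g$-module $V$ with an orthonormal weight basis $u_1,u_2,\dots$, where $u_1$ is the highest weight vector. Denote by $\eta_j$ the weight of $u_j$ for the Cartan subalgebra of $\dot\g_{\bar0}$. This subalgebra contains the half-sum of the positive coroots of $\dot\g$. Therefore $\eta_1\neq0$, and $\eta_j\neq\eta_1$ for $j>1$.

The space $\tilde V:=V[t,t^{-1}]$ is an integrable $\g$-module of level zero. It has an invariant form with orthonormal basis $u_jt^m$. Multiplication by $t$ is unitary and commutes with $\g'$. Set
$$C_V:=\max_{n\neq0}\Big\|\sum_sx_{n,s}x_{n,s}^*\Big\|,$$
where $\{x_{n,s}t^n\}$ is an orthonormal basis of $\dot\g_{\bar n}t^n$ and the norm is the operator norm on $V$. The sum depends only on $n$ modulo $r$, so $C_V$ is finite. Replacing $n$ by $-n$ shows that $C_{\bar V}=C_V$. If $r=1$, the sum is the Casimir element of $\dot\g$, and $C_V=(\nu,\nu+2\dot\rho)$ for the highest weight $\nu$ of $V$.

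\subsection{Vertex operators}
A \emph{vertex operator of type $V$} on $L(\lambda)$ is a non-zero homomorphism of $\g$-modules $\Phi:\tilde V\otimes L(\lambda)\to L(\lambda')$ with $\lambda'$ dominant integral. Then $\lambda$ and $\lambda'$ have the same level. We regard $\Phi$ as a family of maps $\Phi(y):L(\lambda)\to L(\lambda')$, $y\in\tilde V$, satisfying
\begin{equation}\label{equiv}
[x,\Phi(y)]=\Phi(xy),\qquad x\in\g.
\end{equation}
Since weight spaces are finite-dimensional, the adjoint maps $\Phi(y)^*:L(\lambda')\to L(\lambda)$ exist. Taking adjoints in \eqref{equiv} we see that
$$\Phi^*(\bar ut^{-m}):=\Phi(ut^m)^*$$
is a vertex operator of type $\bar V$ on $L(\lambda')$.

\begin{lemma}\label{exist}
Let $\lambda$ have level $k$. A vertex operator of type $V$ on $L(\lambda)$ exists in each of the following cases:
\begin{enumerate}
\item $k\geq h^\vee\dim V$;
\item $r=1$, $V$ is minuscule and $k\geq1$.
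\end{enumerate}
\end{lemma}
\begin{proof}
First we find $j$ such that $e_j^{\lambda_j+1}\tilde V=0$. In case (1) the equalities $k=\sum a_i^\vee\lambda_i$ and $h^\vee=\sum a_i^\vee$ give $j$ with $\lambda_j\geq\dim V$. In case (2) all $e_i^2$ vanish on $\tilde V$, and we take any $j$ with $\lambda_j\geq1$.

The elements $e_i,f_i$ for $i\neq j$ generate a finite-dimensional semisimple Lie algebra which acts locally finitely on $\tilde V$. Pick a weight vector $y_0\neq0$ killed by these $e_i$ and put $\lambda'=\lambda+\wt y_0$. Then $e_i^{\lambda_i+1}y_0=0$ for all $i$. By $\mathfrak{sl}(2)$-theory $\lambda'_i\geq0$ and $f_i^{\lambda'_i+1}y_0=0$. Lemma \ref{present} yields a non-zero homomorphism $\phi:\R(\lambda',\lambda)\to\tilde V$. Now
$$\langle\Phi(y)a,a'\rangle:=\langle y,\phi(a'\otimes\bar a)\rangle$$
defines the required operator.
\end{proof}

\begin{lemma}\label{nonzero}
For every vertex operator $\Phi$ there is $m$ such that $\Phi(u_1t^m)v_\lambda\neq0$.
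\end{lemma}
\begin{proof}
Consider the space of all $u\in V$ such that $\Phi(ut^m)v_\lambda=0$ for all $m$. The elements $xt^n$ with $n>0$ kill $v_\lambda$, so by \eqref{equiv} this space is $\dot\g$-stable. If it contains $u_1$, it equals $V$. Then the common kernel of all $\Phi(y)$ is a submodule containing $v_\lambda$, and $\Phi=0$.
\end{proof}

The next estimate is a form of the Knizhnik--Zamolodchikov recursion, \cite{KZ}.

\begin{lemma}\label{growth}
Let $\Phi$ be a vertex operator of type $V$ and level $k$, and put $a_m=\sum_j\|\Phi(u_jt^{-m})v_\lambda\|^2$. Then $a_m=0$ for $m\ll0$, and
$$a_m=O(m^{p-1})\quad\text{as }m\to\infty,\qquad\text{where }p=\frac{C_V}{k+h^\vee}.$$
\end{lemma}
\begin{proof}
Define $F_m:V\to L(\lambda')$ by $F_m(u)=\Phi(ut^{-m})v_\lambda$, so that $a_m=\operatorname{tr}F_m^*F_m$. The vector $F_m(u_j)$ has weight $\lambda+\eta_j-m\delta$. Hence it vanishes for $m\ll0$, and \eqref{casimir} gives
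$$\sum_j\sum_{\alpha>0}\sum_s\|e_{\alpha,s}F_m(u_j)\|^2=\big((k+h^\vee)m+O(1)\big)a_m.$$
If $xt^n\in\n$, then $(xt^n)F_m(u)=F_{m-n}(xu)$. So the finitely many positive roots with $n=0$ contribute $O(1)a_m$ to the left hand side. The roots with a given $n>0$ contribute
$$\operatorname{tr}\Big(F_{m-n}^*F_{m-n}\sum_sx_{n,s}x_{n,s}^*\Big)\leq C_V\,a_{m-n}.$$
Put $S_m=\sum_{i\leq m}a_i$. We have shown that $(m-m_0)a_m\leq pS_{m-1}$ for a constant $m_0$. Thus
$$S_m\leq\Big(1+\frac p{m-m_0}\Big)S_{m-1}\qquad\text{for }m>m_0.$$
Consequently $S_m=O(m^p)$, and then $a_m=O(m^{p-1})$.
\end{proof}

\subsection{The operators $T_n$}
Let $\lambda,\mu$ have levels $k,l$, and let
$$\Phi:\tilde V\otimes L(\lambda)\to L(\lambda'),\qquad\Psi:\tilde V\otimes L(\mu)\to L(\mu')$$
be vertex operators of the same type $V$. Write $\R,\Hi$ for the spaces attached to $(\lambda,\mu)$, and $\R',\Hi'$ for those attached to $(\lambda',\mu')$. For $n\in\mathbb Z$ define
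\begin{equation}\label{T}
T_n(a\otimes\bar b):=\sum_y\Phi(t^ny)a\otimes\overline{\Psi(y)b},
\end{equation}
where $y$ runs over the basis $\{u_jt^{-m}\}$ of $\tilde V$. For weight reasons only finitely many terms pair non-trivially with a given vector of $\R'$. So \eqref{T} defines a sesquilinear form $\langle T_n\cdot,\cdot\rangle$ on $\R\times\R'$.

This form is $\g'$-invariant. Indeed, by \eqref{equiv} the commutator of $T_n$ with $x\in\g'$ sends $a\otimes\bar b$ to
$$\sum_y\Phi(t^nxy)a\otimes\overline{\Psi(y)b}-\sum_y\Phi(t^ny)a\otimes\overline{\Psi(x^*y)b}.$$
The two sums agree because the matrices of $x$ and $x^*$ in the basis $\{y\}$ are adjoint. With respect to $\h$ the map $T_n$ has weight $n\delta$.

\begin{lemma}\label{closable}
Assume that
\begin{equation}\label{cond}
\frac{C_V}{k+h^\vee}+\frac{C_V}{l+h^\vee}<1.
\end{equation}
\begin{enumerate}
\item $T_nv\in\Hi'$, and $\|T_nv\|\to0$ as $|n|\to\infty$.
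\item $T_n$ is a closable operator from $\Hi$ to $\Hi'$ with domain $\R$.
\item Its closure $\bar T_n$ commutes with $K_0$, and the self-adjoint operator $\bar T_n^*\bar T_n$ commutes with $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Denote the two summands in \eqref{cond} by $p$ and $q$. Let $a_m$ and $b_m$ be the sequences of Lemma \ref{growth} for $\Phi$ and $\Psi$. The terms of $T_nv$ with different $m$ are orthogonal. By the Cauchy--Schwarz inequality
$$\|T_nv\|^2\leq\sum_ma_{m-n}b_m\leq C\sum_{m\in\mathbb Z}(1+|m-n|)^{p-1}(1+|m|)^{q-1}.$$
Since $p,q>0$ and $p+q<1$, the last sum converges and is $O((1+|n|)^{p+q-1})$. This proves (1).

Invariance of the form gives $T_n(gv)=gT_nv\in\Hi'$ for $g\in K_0$. Hence $T_n\R\subset\Hi'$ by Lemma \ref{present}. The adjoint form on $\R'\times\R$ is the form $T_{-n}$ built from $\Phi^*$ and $\Psi^*$. Since $C_{\bar V}=C_V$, the same argument shows that it maps $\R'$ to $\Hi$. Thus $T_n$ has a densely defined adjoint, which proves (2).

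The group $K$ preserves $\R$. Elements of $K_0$ commute with $T_n$, and elements of $\exp(\sqrt{-1}\,\h_{\mathbb R})$ commute with it up to a scalar of absolute value one. Both relations pass to the closure, and the scalar cancels in $\bar T_n^*\bar T_n$.
\end{proof}

\section{Proof of the main theorem}
\subsection{Affine type}
\begin{proposition}\label{reducible}
Suppose that $L(\lambda)$ and $L(\mu)$ admit vertex operators of a type $V$ satisfying \eqref{cond}. Then $\Hi(\lambda,\mu)$ is a reducible representation of $K$.
\end{proposition}
\begin{proof}
Suppose it is irreducible. By Lemma \ref{closable} the spectral projections of $\bar T_n^*\bar T_n$ commute with $K$, so this operator is a scalar. Therefore $\|T_nx\|$ is the same for all unit vectors $x\in\R$.

Choose a positive root $\alpha$ of $\dot\g_{\bar0}$ with $\eta_1(\alpha^\vee)\neq0$ and put
$$g=\exp\tfrac\pi2(e_\alpha t^r-f_\alpha t^{-r})\,\exp\tfrac\pi2(f_\alpha-e_\alpha)\in K_0.$$
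In $SL(2,\mathbb C[t,t^{-1}])$ this product equals $\operatorname{diag}(t^r,t^{-r})$. Hence $g(u_jt^m)=u_jt^{m+r\eta_j(\alpha^\vee)}$. We apply $T_n$ to the unit vectors $x_N=g^Nv_\lambda\otimes\bar v_\mu$. The relation $\Phi(y)g^N=g^N\Phi(g^{-N}y)$ gives
$$T_nx_N=(g^N\otimes1)\sum_{j,m}\Phi\big(u_jt^{\,n-m-Nr\eta_j(\alpha^\vee)}\big)v_\lambda\otimes\overline{\Psi(u_jt^{-m})v_\mu}.$$
Let $P_\eta(n)$ be the squared norm of the sum of the terms of $T_nv$ with $\eta_j=\eta$. Terms with different $\eta_j$ are orthogonal, as their second factors have different weights. So
\begin{equation}\label{shift}
\|T_nx_N\|^2=\sum_\eta P_\eta\big(n-Nr\eta(\alpha^\vee)\big).
\end{equation}
By Lemma \ref{closable}(1) each $P_\eta$ tends to zero at $\pm\infty$. Thus for $N\to\infty$ the right hand side of \eqref{shift} tends to the sum of $P_\eta(n)$ over all $\eta$ with $\eta(\alpha^\vee)=0$. But it does not depend on $N$. Comparing with $N=0$ we get $P_{\eta_1}(n)=0$ for every $n$.

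On the other hand, $\eta_1$ has multiplicity one, so
$$P_{\eta_1}(n)=\sum_m\|\Phi(u_1t^{n-m})v_\lambda\|^2\,\|\Psi(u_1t^{-m})v_\mu\|^2.$$
By Lemma \ref{nonzero} this is positive for some $n$, a contradiction.
\end{proof}

For a fixed $V$ inequality \eqref{cond} holds when $k$ and $l$ are large. Hence Proposition \ref{reducible} and the two cases of Lemma \ref{exist} give Theorem \ref{main}(2) and (3).

\begin{remark}
The proof shows that some $T_n$ is non-zero. By polar decomposition $\Hi(\lambda,\mu)$ and $\Hi(\lambda',\mu')$ have a common non-zero $K_0$-subrepresentation. If $V$ is minuscule, it has no zero weight, so $\lambda'\neq\lambda$ and $\mu'\neq\mu$ on $\h'$. This is a second difference from the indefinite case.
\end{remark}

We turn to Theorem \ref{main}(4). We use the following facts from \cite{PS} and \cite{GW}. Let $G$ be the simply connected compact group of $\dot\g$. The group $K_0$ maps onto the group of polynomial loops in $G$, which is dense in the smooth loop group $LG$. The completion of $L(k\Lambda_0)$ is a strongly continuous projective representation of $LG$. It also carries a unitary representation of $\Gamma=PSL(2,\mathbb R)$, which implements the M\"obius reparametrizations of loops and whose fixed vectors are the multiples of $v_{k\Lambda_0}$.

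Identify $\Hi$ with the space of Hilbert--Schmidt operators between the two completions. If $X\in\Hi$ is fixed by $\Gamma$, then the eigenspaces of $X^*X$ and $XX^*$ for non-zero eigenvalues are finite-dimensional unitary representations of $\Gamma$. Such representations are trivial. Therefore $\Hi^\Gamma=\mathbb Cv$.

Let $\mathcal N$ be the commutant of $K_0$ in $\Hi$. It is also the commutant of $LG$, so $\Gamma$ acts on it by conjugation. Since $v$ is cyclic for $K_0$, the map $B\mapsto Bv$ is injective on $\mathcal N$. Hence $\omega(B)=\langle Bv,v\rangle$ is a faithful normal $\Gamma$-invariant state.

Suppose that $\Hi$ has an irreducible subrepresentation. Then the minimal projections of $\mathcal N$ generate a non-zero $\Gamma$-stable direct summand of the form $\prod_iB(E_i)$, where the $E_i$ are Hilbert spaces. On this summand $\omega$ is given by a non-zero positive operator of trace class. The spectral projection $z$ for its largest eigenvalue has finite rank on $\bigoplus E_i$ and is fixed by $\Gamma$. So $zv\in\mathbb Cv$, and injectivity gives $z=1$. Thus $\mathcal N$ is finite-dimensional. Then $\mathcal Nv$ is a finite-dimensional unitary representation of $\Gamma$, whence $\mathcal Nv=\mathbb Cv$ and $\mathcal N=\mathbb C$. This contradicts reducibility, and (4) is proved.

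\subsection{Indefinite type}
Now let $\g$ be indefinite. By Theorem 4.3 in \cite{K} neither the Cartan matrix nor its transpose kills a non-zero vector with non-negative coordinates. Let $\Xi\subset\h'$ be the set of all limits $\xi=\lim\varepsilon_n\beta_n^\vee$, where the $\beta_n$ are distinct positive real roots and $\varepsilon_n>0$ tend to zero.

\begin{lemma}\label{span}
The set $\Xi$ spans $\h'$.
\end{lemma}
\begin{proof}
An element of $W$ makes only finitely many positive roots negative, so $\Xi$ is $W$-stable. There are infinitely many positive real roots. Dividing their coroots by the heights and passing to a convergent subsequence, we find a non-zero $\xi\in\Xi$ with non-negative coordinates. Then $\alpha_i(\xi)\neq0$ for some $i$, and $\xi-s_i\xi$ is a non-zero multiple of $\alpha_i^\vee$. As the Dynkin diagram is connected, a $W$-stable subspace which contains one simple coroot contains all of them.
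\end{proof}

\begin{lemma}\label{weak}
Let $\xi=\lim\varepsilon_n\beta_n^\vee\in\Xi$. On every $\Hi(\lambda,\mu)$ the operators $g_{\beta_n}(\sqrt{2\varepsilon_n})$ converge weakly to the operator which acts on $L(\lambda)_\eta\otimes\overline{L(\mu)_\zeta}$ by the scalar $e^{-(\eta+\zeta)(\xi)}$.
\end{lemma}
\begin{proof}
Let $a\in L(\lambda)_\eta$ and $a'\in L(\lambda)$. For large $n$ both vectors are killed by $e_{\beta_n}$. The formula for the highest matrix coefficient of a representation of $SU(2)$ gives
$$\langle g_{\beta_n}(\theta)a,a'\rangle=(\cos\theta)^{\eta(\beta_n^\vee)}\langle a,a'\rangle.$$
For $\theta=\sqrt{2\varepsilon_n}$ this tends to $e^{-\eta(\xi)}\langle a,a'\rangle$. The same holds for $L(\mu)$, and the real factor is not changed by complex conjugation. So we have convergence of all matrix coefficients on $\R(\lambda,\mu)$. This suffices because the operators are unitary.
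\end{proof}

Let $B:\Hi(\lambda,\mu)\to\Hi(\lambda',\mu')$ be a non-zero bounded operator commuting with $K_0$. By Lemma \ref{present} we have $Bv\neq0$. Suppose that $Bv$ has a non-zero component in $L(\lambda')_\eta\otimes\overline{L(\mu')_\zeta}$. Since $B$ commutes with the torus of $K_0$, we have $\eta-\zeta=\lambda-\mu$ on $\h'$. Since it commutes with the weak limits of Lemma \ref{weak}, Lemma \ref{span} gives $\eta+\zeta=\lambda+\mu$ on $\h'$. Therefore $\eta=\lambda$ and $\zeta=\mu$ on $\h'$.

Thus $\lambda'-\lambda$ agrees on $\h'$ with $\gamma=\lambda'-\eta\in Q_+$. The same argument for $B^*$ shows that $\lambda-\lambda'$ agrees on $\h'$ with some $\gamma'\in Q_+$. Then $\gamma+\gamma'\in Q_+$ vanishes on $\h'$, so it is zero. Hence $\eta=\lambda'$, and similarly $\zeta=\mu'$.

We conclude that $\lambda_i=\lambda_i'$ and $\mu_i=\mu_i'$ for all $i$, and that $Bv$ is proportional to $v_{\lambda'}\otimes\bar v_{\mu'}$. If $(\lambda',\mu')=(\lambda,\mu)$, cyclicity of $v$ implies that $B$ is a scalar. This proves Theorem \ref{main}(1).

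\section{Submodules of the algebraic tensor product}
In this section $\g$ is affine or indefinite. For $d\geq1$ let $\n_d$ be the sum of the root spaces of height at least $d$. It is an ideal of $\n$, and each vector of $L(\lambda)$ is killed by some $\n_d$.

\begin{lemma}\label{roots}
If a linear combination $\gamma$ of roots is orthogonal to all but finitely many real roots, then $\gamma$ is $W$-invariant.
\end{lemma}
\begin{proof}
Such $\gamma$ form a $W$-stable subspace. If one of them is moved by some $s_i$, this subspace contains $\alpha_i$, and hence all simple roots. Then all but finitely many real roots are isotropic, which is false.
\end{proof}

\begin{lemma}\label{extremal}
For every $d$ and every non-zero weight vector $a\in L(\lambda)$ there are $w\in W$ and a weight element $u\in U(\n_d^*)$ such that $ua=v_{w\lambda}$.
\end{lemma}
\begin{proof}
Put $E=\sum_wU(\n_d)v_{w\lambda}$. It is enough to prove that $E=L(\lambda)$. Indeed, then $\langle ua,v_{w\lambda}\rangle\neq0$ for some $w$ and some weight element $u\in U(\n_d^*)$, and $L(\lambda)_{w\lambda}$ is one-dimensional.

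Fix $i$. We show that $e_iv_\eta\in E$ for all $\eta\in W\lambda$, by induction on $-\eta(\alpha_i^\vee)$. If $\eta(\alpha_i^\vee)\geq0$, then $e_iv_\eta=0$. Let $\eta(\alpha_i^\vee)<0$. By Lemma \ref{roots} infinitely many positive real roots $\beta$ have $\beta(\alpha_i^\vee)\neq0$. Replacing $\beta$ by $s_i\beta$ if necessary, we choose one with $\beta(\alpha_i^\vee)<0$ whose height $d'\geq d$ satisfies $\n_{d'}v_\eta=0$.

The root $s_i\beta=\beta-\beta(\alpha_i^\vee)\alpha_i$ has height greater than $d'$. So $e_{s_i\beta}v_\eta=0$ and $(\eta,s_i\beta)\geq0$. It follows that $m:=\eta(\beta^\vee)>0$. The weight $\eta'=s_\beta\eta=\eta-m\beta$ therefore satisfies $\eta'(\alpha_i^\vee)>\eta(\alpha_i^\vee)$. The vector $v_\eta$ is proportional to $e_\beta^mv_{\eta'}$, and by the induction assumption
$$e_ie_\beta^mv_{\eta'}=[e_i,e_\beta^m]v_{\eta'}+e_\beta^me_iv_{\eta'}\in E.$$

As $\n_d$ is an ideal of $\n$, we obtain $E=\sum_wU(\n)v_{w\lambda}$. This sum is also stable under every $f_i$, because $f_iv_\eta$ is either zero or a multiple of some $e_i^jv_{s_i\eta}$. Hence $E$ is a submodule and $E=L(\lambda)$.
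\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $N\subset\R$ be a non-zero submodule. Among its non-zero weight vectors choose
$$x=\sum_{\eta\in S}x_\eta,\qquad0\neq x_\eta\in L(\lambda)_\eta\otimes\overline{L(\mu)},$$
with $|S|$ minimal. Write each $x_\eta$ as a finite sum of pure tensors with non-zero first factors and linearly independent second factors. Take $d$ so large that $\n_d$ kills all the first factors and $\n_d^*$ kills all the second ones. A weight element $u\in U(\n_d^*)$ then acts on $x$ as $u\otimes1$. By minimality it kills either all $x_\eta$ or none of them.

If $\beta$ is a real root of height at least $d$, then $f_\beta^m$ kills $x_\eta$ exactly when $m>\eta(\beta^\vee)$. So $\eta(\beta^\vee)$ does not depend on $\eta\in S$. By Lemma \ref{roots} the difference of any two weights $\eta,\eta'\in S$ is $W$-invariant.

Given $\eta\in S$, Lemma \ref{extremal} provides $u$ and $w$ with $0\neq ux_\eta\in v_{w\lambda}\otimes\overline{L(\mu)}$. Then $ux_{\eta'}\neq0$, so $w\lambda+\eta'-\eta$ is a weight of $L(\lambda)$. Applying $w^{-1}$ we find that $\lambda+\eta'-\eta$ is a weight, and hence $\eta-\eta'\in Q_+$. By symmetry $\eta=\eta'$. Thus $N$ contains $ux=v_{w\lambda}\otimes\bar b$ for a non-zero weight vector $b$.

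Choose $d'$ with $\n_{d'}v_{w\lambda}=0$. Then $U(\n_{d'})$ acts on this vector through the second factor, and Lemma \ref{extremal} for $L(\mu)$ shows that $N$ contains some $v_{w\lambda}\otimes\bar v_{w'\mu}$. Acting by a lift of $(w')^{-1}$ we get $v_{y\lambda}\otimes\bar v_\mu\in N$ for some $y\in W$.

Denote by $\R_y$ the submodule generated by this vector. It is an analogue of the Kostant--Kumar modules, \cite{Ku}. If $y\leq z$ in the Bruhat order, then $v_{z\lambda}\in U(\n^*)v_{y\lambda}$. Since $\n^*$ kills $\bar v_\mu$, this gives $\R_z\subseteq\R_y$. By \cite{Sp} all powers of a Coxeter word in an infinite irreducible Coxeter group are reduced. So $\sigma^p\leq\sigma^{p+1}$, and $y\leq\sigma^p$ for $p\geq\ell(y)$. Together with Lemma \ref{present} this proves the theorem.
\end{proof}

\begin{corollary}
If $\g$ is indefinite, every non-zero submodule of $\R(\lambda,\mu)$ is dense in $\Hi(\lambda,\mu)$. If $\g$ is affine, at most one summand of a $K$-stable orthogonal decomposition of $\Hi(\lambda,\mu)$ has non-zero intersection with $\R(\lambda,\mu)$.
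\end{corollary}
\begin{proof}
The closure of a submodule is $K$-stable, so the first assertion follows from Theorem \ref{main}(1). The intersection of a $K$-stable subspace with $\R(\lambda,\mu)$ is a submodule, so the second follows from Theorem \ref{sub}.
\end{proof}

\end{document}
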